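\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization*}{Organization}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}

\title{A short proof of the connected sum formula\\ for embedded contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Wang expresses the embedded contact homology of a contact connected sum as a mapping cone built from the $U$ maps of the summands. We give a shorter proof. A compactness argument shows that the relevant holomorphic currents stay either inside or outside a thin neck. Those inside contribute two numbers mod $2$, and both numbers are forced by the nontriviality of the $U$ map.
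\end{abstract}

\section{Introduction}

\subsection{Embedded contact homology}
Let $(Y,\xi)$ be a closed connected contact three-manifold, let $\Gamma\in H_1(Y)$, and put $\F=\Z/2\Z$. Hutchings' embedded contact homology $ECH(Y,\xi,\Gamma)$ is the homology of a complex over $\F$ whose generators are collections of Reeb orbits in the class $\Gamma$, and whose differential counts holomorphic currents in $\R\times Y$ \cite{H02,H14}. Taubes identified it with a version of Seiberg--Witten Floer cohomology \cite{T10}, so it is independent of the contact form and almost complex structure used to define it. Counting currents through a base point gives an endomorphism $U$ of degree $-2$. When $\Gamma$ is omitted, we mean the direct sum over all classes.

\subsection{The main theorem}
For $\F[U]$-modules $H_1$ and $H_2$, let $H_1\tilde\otimes_{\F[U]}H_2$ be the homology of the two-term complex
$$H_1\otimes_\F H_2\xrightarrow{\ U\otimes id+id\otimes U\ }H_1\otimes_\F H_2 .$$
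Our aim is to reprove the following result.

\begin{theorem}[Wang \cite{W}]
\label{thm:main}
For $i=1,2$, let $Y_i$ be a closed connected three-manifold with a nondegenerate contact form $\lambda_i$, let $\xi_i=\ker\lambda_i$, and let $\Gamma_i\in H_1(Y_i)$. There is an isomorphism of $\F$-modules
$$ECH(Y_1\#Y_2,\xi_1\#\xi_2,\Gamma_1+\Gamma_2)\cong ECH(Y_1,\xi_1,\Gamma_1)\,\tilde\otimes_{\F[U]}\,ECH(Y_2,\xi_2,\Gamma_2).$$
\end{theorem}

\begin{remark}
The formula for the hat version of ECH is due to Colin, Ghiggini, Honda and Hutchings \cite[Theorem 1.8]{CGHH}. There are also connected sum formulas in Heegaard Floer homology \cite{OSz} and in monopole Floer homology \cite{KLT,Lin}. We use none of these, and no result of \cite{W}. Seiberg--Witten theory enters our proof through two general facts: ECH has cobordism maps (Theorem \ref{thm:cob}), and $U$ is never the zero map (Theorem \ref{thm:nonzero}).
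\end{remark}

\subsection{Ideas of the proof of the main theorem}
We keep the framework of \cite{W}. Join $Y_1$ to $Y_2$ by a thin Weinstein one-handle. Below a given action $L$ this creates just one simple Reeb orbit $h$, which is hyperbolic. Hence the filtered complex of the connected sum is $D^L\oplus hD^L$ as a vector space, where $D^L$ is the filtered complex of $Y_1\sqcup Y_2$. Let $\pi$ be the projection to the first summand, and let $K$ be the chain homotopy obtained by moving the base point of the $U$ map through the neck. We show in Proposition \ref{prop:chain} that
$$(\pi,\pi K):D^L\oplus hD^L\longrightarrow Cone\big(U\otimes id+id\otimes U: D^L\to D^L\big)$$
is an isomorphism of complexes. The use of $K$ is Wang's idea, and this map is the inverse of the one in \cite[Section 6.2]{W}.

Wang's argument rests on two holomorphic planes asymptotic to $h$, constructed by Fish and Siefring \cite{FS}. It controls all other curves by intersecting them with these planes, using Siefring's asymptotic expansions and winding bounds. We simplify it in three places.

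\begin{enumerate}
\item One compactness lemma replaces the intersection theory. If currents of low index kept entering a shrinking neck, their limit would be a rigid current in $\R\times(Y_1\sqcup Y_2)$ passing close to a generic point. We need this only for currents with no negative end at $h$, so half of the differential is never examined.
\item No holomorphic curve is constructed, and the almost complex structure on the neck is simply generic. The currents inside the neck contribute a number $m_0\in\F$ to the differential and a number $m_1\in\F$ to $K$. If $m_0$ were $1$, the ECH of the connected sum would vanish. If $m_1$ were $0$, the $U$ map of $Y_1$ would vanish.
\item To let $L\to\infty$ we compare ranks. This needs only the formal properties of cobordism maps, and no compatibility between the chain isomorphisms for different necks.
\end{enumerate}

The nontriviality of $U$ is an input which \cite{W} does not need. Our compactness lemma adapts Hutchings' argument in \cite[Lemma 9.8]{H02}. As in \cite[Section 3]{CH}, we apply Gromov compactness only where the contact forms do not vary. Direct limits over contact forms are used in a similar way in \cite[Section 3]{CGH}.

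\subsection{Further directions}
The isomorphism we obtain is not canonical. It would be interesting to see whether the same method identifies the $U$ map of the connected sum, a question raised in \cite{W}. We do not address it here.

\begin{organization*}
Section \ref{sec:overview} states the results that we quote. Section \ref{sec:sum} describes the neck and its Reeb orbits. Section \ref{sec:currents} contains the compactness argument, and Section \ref{sec:chain} deduces the chain isomorphism. Section \ref{sec:limit} completes the proof of Theorem \ref{thm:main}.
\end{organization*}

\section{An overview of ECH}
\label{sec:overview}
In this section $Y$ is a closed three-manifold with a nondegenerate contact form $\lambda$, and $J$ is an adapted almost complex structure on $\R_s\times Y$. Our conventions are those of \cite{H14}. A \emph{generator} is an orbit set in which hyperbolic orbits have multiplicity one. The actions $\A(\alpha)$ of orbit sets form a closed discrete subset of $\R$.

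\subsection{The ECH index, the differential and the \emph{U} map}
A class $Z\in H_2(Y,\alpha,\beta)$ has ECH index
$$I(Z)=c_\tau(Z)+Q_\tau(Z)+CZ^I_\tau(\alpha,\beta),$$
which is additive under concatenation. We call $J$ \emph{generic} if somewhere injective curves are cut out transversely, also when constrained to pass through a base point in use. By the usual transversality argument \cite{Dr}, this can be achieved by perturbing $J$ over an open subset of $Y$, provided that it already holds for the curves which miss that subset.\footnote{The gluing theorem of \cite{HT07} imposes some further generic conditions on $J$. They cause no difficulty, because the finitely many transverse counts below a given action are unchanged by a small perturbation of $J$.}

For generic $J$ the following hold; see \cite[Proposition 3.7 and Sections 3.8, 5.3]{H14} and \cite[Section 2.5]{HT09}.
\begin{itemize}
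\item Every holomorphic current has $I\ge0$. Equality holds exactly for \emph{trivial} currents, that is, unions of trivial cylinders with multiplicities.
\item Between two orbit sets there are finitely many currents with $I=1$, up to translation. Counting them between generators defines $\partial$, and $\partial^2=0$.
\item No current with $I\le1$ meets $\R\times\{b\}$, where $b$ is a base point. Between two generators there are finitely many currents with $I=2$ through $(0,b)$. Counting them defines a chain map $U_b$.
\item Let $\gamma$ be a generic path between base points $b$ and $b'$, disjoint from the Reeb orbits. Let $K$ count currents with $I=1$ up to translation, each weighted by its number of intersections with $\R\times\gamma$. Then
\begin{equation}
\label{eq:K}
\partial K+K\partial=U_b+U_{b'}.
\end{equation}
\end{itemize}
The maps $\partial$, $U_b$ and $K$ strictly decrease action. So they act on the span $ECC^L(Y,\lambda)$ of the generators of action less than $L$, whose homology is denoted by $ECH^L(Y,\lambda)$.

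The next fact comes from Taubes' isomorphism and the structure of Seiberg--Witten Floer homology in torsion spin-c structures \cite{KM}.

\begin{theorem}\cite[Corollary 2.2]{CH}
\label{thm:nonzero}
If $(Y,\xi)$ is closed and connected, then $U:ECH(Y,\xi)\to ECH(Y,\xi)$ is not zero.
\end{theorem}

\subsection{The filtered ECH}
Suppose $Y$ is connected, and consider the nondegenerate contact forms $\nu$ defining a fixed cooriented contact structure $\xi$. Write $\nu>\nu'$ if $\nu/\nu'>1$ everywhere. The groups $ECH^L(Y,\nu)$ and the inclusion maps between them do not depend on $J$, and they are compatible with scaling \cite[Theorem 1.3]{HT13}. We set
$$E(\nu):=ECH^1(Y,\nu),\qquad\text{so that}\qquad E(\nu/L)=ECH^L(Y,\nu).$$
When $\nu>\nu'$, the region between the two forms in the symplectization is an exact cobordism. This gives the following special case of \cite[Theorem 1.9]{HT13}; for the last clause see also \cite[Theorem 3.1.2(vi)]{CGH}.

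\begin{theorem}
\label{thm:cob}
For $\nu>\nu'$ there is a map $E(\nu)\to E(\nu')$ preserving the classes $\Gamma$. These maps are compatible with composition. For $L<L'$, the map $E(\nu/L)\to E(\nu/L')$ is the one induced by the inclusion $ECC^L(Y,\nu)\subset ECC^{L'}(Y,\nu)$.
\end{theorem}

\begin{corollary}
\label{cor:limit}
\begin{enumerate}
\item[(a)] If $\nu_1>\nu_2>\cdots$ tend uniformly to zero, then $\varinjlim E(\nu_k)\cong ECH(Y,\xi)$, preserving $\Gamma$.
\item[(b)] There is a form $\nu_0$ such that $E(\nu)\ne0$ for all $\nu<\nu_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The groups $E(\nu)$ form a direct system. For any fixed $\nu$ the forms $\nu/L$ are cofinal, so the limit is $ECH(Y,\xi)$. The sequence in (a) is cofinal too. By Theorem \ref{thm:nonzero}, some $E(\nu_0)$ has nonzero image in the limit. This map factors through $E(\nu)$ for all $\nu<\nu_0$, which proves (b).
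\end{proof}

\subsection{Compactness for currents}
On a $J$-holomorphic curve the forms $ds\wedge\lambda$ and $d\lambda$ are nonnegative, and their sum is the area form. If a current $C$ has positive orbit set of action at most $L$, then Stokes' theorem gives
\begin{equation}
\label{eq:bounds}
\int_Cd\lambda\le L,\qquad\int_{C\cap([s,s+1]\times Y)}ds\wedge\lambda\le L\quad\text{for all }s.
\end{equation}
We use three standard results.
\begin{enumerate}
\item[(C1)] In a symplectic four-manifold with a compatible $J$, a sequence of $J$-holomorphic currents with locally bounded area has a subsequence converging on compact sets, both as currents and as point sets, to a $J$-holomorphic current. See \cite[Proposition 3.3]{T98} or \cite[Proposition 3.2]{CH}.
\item[(C2)] A locally finite $J$-holomorphic current in $\R\times Y$ satisfying \eqref{eq:bounds} is a current between two orbit sets of action at most $L$. See the proofs of \cite[Lemma 9.8]{H02} and \cite[Lemma 5.11]{H14}.
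\item[(C3)] Let $H$ be a proper analytic subset of a domain $\Omega\subset\C^2$. If $S\subset\Omega\setminus H$ is analytic of pure dimension one and has finite area, then its closure in $\Omega$ is analytic of pure dimension one. This is Bishop's theorem \cite{Bi}.
\end{enumerate}

\section{The connected sum for contact three-manifolds}
\label{sec:sum}

\subsection{Almost complex structures and attaching points}
\label{sec:choices}
From now on $(M,\lambda)=(Y_1,\lambda_1)\sqcup(Y_2,\lambda_2)$. We call $L>0$ \emph{regular} if it is not the action of an orbit set in $M$.

Choose closed Darboux balls $O_i\subset Y_i$, in which $\lambda=dz+\frac12(x\,dy-y\,dx)$, and base points $b_i\in Y_i\setminus O_i$ not on Reeb orbits. Over $O_i$, let $J|_\xi$ be the lift of the standard complex structure of the $(x,y)$-plane. Then $J$ is integrable on $\R\times O_i$, with holomorphic coordinates
\begin{equation}
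\label{eq:coords}
x+iy,\qquad s-\tfrac14(x^2+y^2)+iz .
\end{equation}
No Reeb orbit is contained in $O_i$, so every curve leaves $\R\times O_i$. We may therefore extend $J$ to a generic adapted almost complex structure on $\R\times M$, which we fix.

\begin{definition}
A $J$-holomorphic current in $\R\times M$ is \emph{rigid} if it has $I\le1$, or if it has $I=2$, runs between generators and meets $\R\times\{b_1,b_2\}$. Let $P_L\subset M$ be the union of the projections of the rigid currents whose positive orbit set has action less than $L$.
\end{definition}

Only finitely many currents contribute to $P_L$ up to translation, and they include the trivial cylinders over all orbits of action less than $L$. Thus $P_L$ is compact and has measure zero. Choose points
$$p_i\in\Int O_i\setminus\bigcup_LP_L .$$
In particular $p_i$ lies on no Reeb orbit. Take new Darboux coordinates centered at $p_1$ and $p_2$, in which $\lambda=\frac12(x\,dy-y\,dx)\pm dz$ with the signs $+$ and $-$ respectively. Put $q=x^2+y^2+z^2$. For $r$ at most some small $r_0$, let $B_r\subset O_1\sqcup O_2$ be the union of the two balls $\{q\le r\}$.

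\subsection{The Weinstein handle and the Reeb flow}
We use Weinstein's model \cite{We}. On $\R^4$ consider the Liouville form and its vector field
$$\Lambda=\tfrac12(x\,dy-y\,dx)+2z\,dw+w\,dz,\qquad X=\tfrac12(x\partial_x+y\partial_y)+2z\partial_z-w\partial_w .$$
Fix a smooth function $F:[0,\infty)\to\R$ with $F(0)<0$, with $F'>0$ on $[0,\frac12)$, and with $F=1$ on $[\frac12,\infty)$. For $0<\eps\le r_0$ let
$$G_\eps=F(q/\eps)-w^2,\qquad\Sigma_\eps=\{G_\eps=0\},\qquad\kappa=F'(q/\eps)/\eps\ge0 .$$
On $\Sigma_\eps$ we have $dG_\eps(X)=\kappa(x^2+y^2+4z^2)+2w^2>0$, so $\Lambda$ restricts to a contact form. Where $q\ge\eps/2$, the hypersurface consists of the two sheets $w=\pm1$, and on these $\Lambda$ agrees with our two Darboux forms. Replacing $B_\eps$ by the \emph{neck} $N_\eps=\Sigma_\eps\cap\{q\le\eps\}$ gives the contact connected sum $Y=Y_1\#Y_2$, with a contact form $\lambda_\eps$.

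Each flow line of $X$ off the $w$-axis crosses $\Sigma_\eps$ exactly once, from $\{G_\eps<0\}$ to $\{G_\eps>0\}$. We use these flow lines to identify the manifolds obtained for different $\eps$. The identification is the identity outside the larger of the two necks. Since $G_{\eps'}\ge G_\eps$ for $\eps'\le\eps$, a flow line reaches $\Sigma_{\eps'}$ no later than $\Sigma_\eps$. Hence the $\lambda_\eps$ form a continuous family on $Y$, with common kernel $\xi=\xi_1\#\xi_2$, and
\begin{equation}
\label{eq:monotone}
\lambda_{\eps'}\le\lambda_\eps\qquad\text{for }\eps'\le\eps .
\end{equation}

The Reeb field on $\Sigma_\eps$ is a positive multiple of
\begin{equation}
\label{eq:reeb}
\kappa(x\partial_y-y\partial_x+z\partial_w)+w\partial_z .
\end{equation}
The derivative of $zw$ along this field is $\kappa z^2+w^2$, which is positive except on the circle $h=\Sigma_\eps\cap\{z=w=0\}$. So $h$ is the only simple Reeb orbit in $\Sigma_\eps$, and its action is a constant times $\eps$. Along $h$ the vectors $\partial_z,\partial_w$ give a trivialization $\tau$ of $\xi$. In it the linearized flow is $\dot z=w$, $\dot w=\kappa z$ up to a constant factor, with $\kappa>0$ constant. Therefore $h$ is hyperbolic and $CZ_\tau(h)=0$.

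\begin{definition}
An \emph{$\eps$-form} is a nondegenerate contact form $\mu=e^u\lambda_\eps$ on $Y$ such that $|u|<\eps$, the function $u$ vanishes outside the shell $\{\eps/2<q<\eps\}$, and $zw$ has positive derivative along the Reeb field of $\mu$ in that shell.
\end{definition}

An orbit of $\lambda_\eps$ which misses the shell is a cover of $h$ or an orbit of $\lambda$, so it is nondegenerate. A generic small $u$ makes the orbits through the shell nondegenerate as well. Thus there are $\eps$-forms arbitrarily close to $\lambda_\eps$.

\subsection{Generators and the ECH index}
Write $D^L=ECC^L(M,\lambda)$. The following argument is as in \cite[Section 4.2]{W}.

\begin{lemma}
\label{lem:orbits}
Let $L$ be regular. For all sufficiently small $\eps$ and every $\eps$-form $\mu$, the generators of $ECC^L(Y,\mu)$ are the $\alpha$ and $h\alpha$, where $\alpha$ ranges over the generators of $D^L$.
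\end{lemma}
\begin{proof}
The finitely many orbits of $\lambda$ of action less than $L$ miss $B_\eps$ for small $\eps$. Now take a simple orbit of $\mu$, other than $h$, which meets $N_\eps$. Since $zw$ increases along it, it cannot stay in $\{q\le r_0\}$. So it contains a Reeb trajectory of $\lambda$ which starts and ends on $\partial B_\eps$ and leaves $B_{r_0}$. If such trajectories had length at most $L$ for a sequence $\eps\to0$, a subsequence would converge to a Reeb orbit through $p_1$ or $p_2$, which is impossible. Finally, $L$ is regular and $\A(h)\to0$, so $\A(\alpha)<L$ implies $\A(h\alpha)<L$ for small $\eps$.
\end{proof}

Let $\Delta=\Sigma_\eps\cap\{w=0,\ z\ge0\}$, a hemisphere oriented so that $\partial\Delta=h$.

\begin{lemma}
\label{lem:index}
Let $\alpha,\beta$ be orbit sets in $M\setminus B_\eps$ and let $a\in\{0,1\}$. Every class in $H_2(Y,h^a\alpha,\beta)$ has the form $Z+a[\Delta]$, where $Z$ is a chain in $M\setminus B_\eps$. Its ECH index is $I(Z)+a$, with $I(Z)$ computed in $M$.
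\end{lemma}
\begin{proof}
The inclusion $M\setminus B_\eps\subset Y$ is bijective on $H_1$ and surjective on $H_2$, which gives the first claim. Since $Z$ and $\Delta$ are disjoint, each term of the ECH index is the sum of the terms for $Z$ and for $a[\Delta]$. It remains to see that $I(\Delta)=1$.

Pushing $\Delta$ in the direction $\partial_w$ displaces it, and this direction is constant in $\tau$ along $h$. So $Q_\tau(\Delta)=0$. The vector field $xz\partial_x+yz\partial_y-(x^2+y^2)\partial_z$ is a section of $\xi|_\Delta$ which is constant in $\tau$ along $h$. Its only zero is a source at the pole, where $\xi=T\Delta$ as oriented planes. So $c_\tau(\Delta)=1$. We saw above that $CZ_\tau(h)=0$.
\end{proof}

\section{Holomorphic currents near a thin neck}
\label{sec:currents}
Fix a regular $L$. Choose $r\le r_0$ so that $B:=B_r$ is disjoint from $P_L$. Let $V\subset M$ be a union of disjoint closed tubular neighborhoods of the simple orbits of action less than $L$, missing $B$, $b_1$ and $b_2$. Put $W=\Int V\cup\Int B$.

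We always take $\eps<r$ small enough for Lemma \ref{lem:orbits}. A \emph{neck datum of size $\eps$} is an $\eps$-form $\mu$ together with a generic $\mu$-adapted almost complex structure on $\R\times Y$ which equals $J$ outside $\R\times N_\eps$. Every $\eps$-form is part of a neck datum, since curves missing the neck are $J$-holomorphic.

\subsection{Shrinking the neck}

\begin{lemma}
\label{lem:compact}
Let $\alpha,\beta$ be generators of $D^L$ and let $a\in\{0,1\}$. Let $C_n$ be holomorphic currents from $h^a\alpha$ to $\beta$, for neck data $(\mu_n,J_n)$ of sizes $\eps_n\to0$. After passing to a subsequence, there are orbit sets $\alpha=\alpha_0,\dots,\alpha_k=\beta$ and $J$-holomorphic currents $C^j$ in $\R\times M$ from $\alpha_{j-1}$ to $\alpha_j$ such that:
\begin{enumerate}
\item[(a)] $\sum_jI(C^j)=I(C_n)-a$ for all $n$;
\item[(b)] if $A\subset M\setminus W$ is compact and every $C_n$ meets $\R\times A$, then some $C^j$ meets $\R\times A$.
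\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: limits of translates.} Put $M^*=M\setminus\{p_1,p_2\}$. On any compact subset of $\R\times M^*$ the neck data agree with $(\lambda,J)$ for large $n$. By \eqref{eq:bounds} and (C1), any sequence of translates of the $C_n$ has a subsequence converging on $\R\times M^*$ to a $J$-holomorphic current $C$. By positivity of the integrands, $C$ also satisfies \eqref{eq:bounds}.

We claim that $C$ extends across $\R\times\{p_i\}$. In the coordinates \eqref{eq:coords}, this line lies in a complex line $H$, namely the product of $\R$ with the Reeb segment through $p_i$. Suppose $C$ contained an open subset of $H$. By unique continuation it would contain the product of $\R$ with the whole forward or backward Reeb trajectory of $p_i$. That trajectory is not closed, so it has infinite length, contradicting \eqref{eq:bounds}. Hence $C\setminus H$ is dense in $C$, and (C3) shows that the closure of $C$ is analytic. This proves the claim.

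By (C2), the extended current runs between two orbit sets of action at most $L$. Their orbits lie in $\Int V$, because $L$ is regular.

\emph{Step 2: the levels.} Call $s\in\R$ \emph{thick} for $C_n$ if $C_n$ meets $\{s\}\times(M\setminus W)$. There is $\hbar>0$ such that, for large $n$ and all thick $s$,
$$\int_{C_n\cap([s-1,s+1]\times Y)}d\mu_n\ge\hbar .$$
Otherwise Step 1 gives a limit containing a point $(0,y)$ with $y\notin W$, near which $d\lambda$ vanishes on the limit. A component through this point is then a trivial cylinder. Its orbit lies in $\Int V$, a contradiction.

Since $\int_{C_n}d\mu_n\le L$, the thick values are covered by a bounded number of intervals of length $4$. After passing to a subsequence, we find $T>0$ and $s_n^1>\dots>s_n^k$, with $s_n^j-s_n^{j+1}\to\infty$, such that every thick value is within $T-1$ of some $s_n^j$. By Step 1 we may assume that the translates of $C_n$ by $-s_n^j$ converge to a current $C^j$. Convergence as point sets gives (b).

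\emph{Step 3: the ends match.} Increase $T$ so that each $C^j$ lies over $\Int V$ where $|s|\ge T-1$. If $s$ is not thick, then $C_n$ misses $\{s\}\times\partial V$, so its slice at $s$ defines a class in $H_1(V)$. This group is freely generated by the orbits, so the class records an orbit set.

The class is constant on each interval of non-thick values. It equals $\alpha$ for $s\gg0$ and $\beta$ for $s\ll0$. By convergence as currents, for large $n$ its values at $s_n^j+T$ and $s_n^j-T$ are the positive and negative orbit sets of $C^j$. So the $C^j$ form a chain from $\alpha$ to $\beta$.

\emph{Step 4: the index.} Write $[C_n]=Z_n+a[\Delta]$ as in Lemma \ref{lem:index}. Let $\sigma$ be a closed two-form on $M$ vanishing on $W$, and regard it also as a form on $Y$. Only thick values of $s$ contribute to $\int_{C_n}\sigma$, so
$$\int_{Z_n}\sigma=\int_{C_n}\sigma\longrightarrow\sum_j\int_{C^j}\sigma .$$
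Since $W$ is a disjoint union of balls and solid tori, such forms represent all of $H^2(M;\R)$. The group $H_2(M)$ is free of finite rank, so $Z_n=\sum_j[C^j]$ in $H_2(M,\alpha,\beta)$ for large $n$. Now (a) follows from Lemma \ref{lem:index} and the additivity of $I$.
\end{proof}

\subsection{Confinement of low index currents}

\begin{proposition}
\label{prop:confine}
The following holds for all neck data of sufficiently small size. Let $\alpha,\beta$ be generators of $D^L$, let $a\in\{0,1\}$, and let $C$ be a holomorphic current from $h^a\alpha$ to $\beta$. If $I(C)=1$, or if $I(C)=2$ and $C$ meets $\R\times\{b_1,b_2\}$, then $C$ is disjoint from $\R\times\partial B$.
\end{proposition}
\begin{proof}
Otherwise there are counterexamples $C_n$ with $\eps_n\to0$, and we may assume that $\alpha$, $\beta$, $a$ and $I(C_n)$ do not depend on $n$. Lemma \ref{lem:compact} gives currents $C^j$ whose indices are nonnegative and have sum at most $2$.

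We check that every $C^j$ is rigid. This is clear if $I(C^j)\le1$. If $I(C^j)=2$, then $I(C_n)=2$ and all other levels are trivial. So $C^j$ runs from $\alpha$ to $\beta$, and it meets $\R\times\{b_1,b_2\}$ by Lemma \ref{lem:compact}(b).

Thus every $C^j$ projects into $P_L$. But by Lemma \ref{lem:compact}(b) some $C^j$ meets $\R\times\partial B$, and $B\cap P_L=\emptyset$.
\end{proof}

\section{The chain isomorphism}
\label{sec:chain}
The complex $D=ECC(M,\lambda)$ is the tensor product of the complexes of $Y_1$ and $Y_2$. Denote its differential by $\partial_M$. The base points $b_1,b_2$ give chain maps $U_1=U\otimes id$ and $U_2=id\otimes U$ on $D$, and we set $\varphi=U_1+U_2$. Let $Cone^L$ be the space $D^L\oplus D^L$ with differential
$$(x,y)\longmapsto(\partial_Mx,\ \varphi x+\partial_My).$$
The union of these complexes is $Cone(\varphi)$.

Let $L$ be regular, and take a neck datum small enough for Proposition \ref{prop:confine}. By Lemma \ref{lem:orbits},
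$$ECC^L(Y,\mu)=D^L\oplus hD^L .$$
Let $\pi$ be the projection to $D^L$. We reserve $\partial$, $U_{b_1}$ and $U_{b_2}$ for the maps on $ECC^L(Y,\mu)$, and we let $K$ be the homotopy \eqref{eq:K} for a path $\gamma$ from $b_1$ to $b_2$ in $Y$.

\subsection{The currents with no negative end at \emph{h}}

\begin{lemma}
\label{lem:formulas}
There are $m_0,m_1\in\F$ such that, for all $x\in D^L$ and $i=1,2$,
\begin{align*}
\pi\partial x&=\partial_Mx,&\pi U_{b_i}x&=U_ix,\\
\pi\partial(hx)&=m_0x,&\pi U_{b_i}(hx)&=0,&\pi K(hx)&=m_1x .
\end{align*}
\end{lemma}
\begin{proof}
Let $N\subset Y$ be the copy of $S^2\times[0,1]$ which is bounded by $\partial B$ and contains the neck. By Proposition \ref{prop:confine}, a current $C$ from $h^a\alpha$ to $\beta$ counted by one of these maps splits as $C_{out}\sqcup C_{in}$. Here $C_{out}$ is a $J$-holomorphic current over $M\setminus B$ from $\alpha$ to $\beta$, and $C_{in}$ is a current over $N$ from $h^a$ to $\emptyset$. The generator of $H_2(N)$ vanishes in $H_2(Y)$, so $[C_{in}]=a[\Delta]$. Lemma \ref{lem:index} gives
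$$I(C_{out})=I(C)-a .$$

If $a=0$, then $C_{in}$ has no ends and is empty. So $C$ is one of the currents counted by $\partial_M$ or $U_i$. Conversely, those currents are rigid, so they avoid $\R\times B$ and are currents in $\R\times Y$ of the same index. This proves the first line.

Let $a=1$. If $I(C)=2$, then $C_{out}$ has index $1$ and cannot pass through $(0,b_i)$. Hence $\pi U_{b_i}(h\alpha)=0$. If $I(C)=1$, then $C_{out}$ is trivial, so $\beta=\alpha$. Conversely, the union of $\R\times\alpha$ with any current over $N$ from $h$ to $\emptyset$ has index $1$. Let $m_0$ be the number of such currents over $N$ up to translation, and let $m_1$ be their total number of intersections with $\R\times\gamma$. Both numbers are finite and independent of $\alpha$. Since $\R\times\alpha$ misses $\R\times\gamma$, the remaining formulas follow.
\end{proof}

\subsection{Proof of the filtered formula}

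\begin{proposition}
\label{prop:chain}
Let $L$ be regular and sufficiently large. For all neck data of sufficiently small size,
$$f=(\pi,\pi K):ECC^L(Y,\mu)\longrightarrow Cone^L$$
is an isomorphism of chain complexes which preserves the classes in $H_1(Y)=H_1(Y_1)\oplus H_1(Y_2)$. If $L'<L$ and the conclusion of Lemma \ref{lem:orbits} holds for $L'$, then $f$ restricts to an isomorphism $ECC^{L'}(Y,\mu)\to Cone^{L'}$.
\end{proposition}
\begin{proof}
We first specify how large $L$ must be.
\begin{enumerate}
\item[(i)] By \eqref{eq:monotone}, every $\eps$-form satisfies $\mu\le e^{r_0}\lambda_{r_0}$. So Corollary \ref{cor:limit}(b) shows that, for large $L$, we have $ECH^L(Y,\mu)\ne0$ for all $\eps$ and all $\eps$-forms $\mu$.
\item[(ii)] By Theorem \ref{thm:nonzero} there is $\sigma_1\in ECH(Y_1,\xi_1)$ with $U\sigma_1\ne0$. There is also a nonzero $\sigma_2\in ECH(Y_2,\xi_2)$ with $U\sigma_2=0$, because this group is nonzero and $U$, which decreases action, is locally nilpotent. Then $\varphi_*(\sigma_1\otimes\sigma_2)=U\sigma_1\otimes\sigma_2\ne0$. So for large $L$ the map $\varphi$ is nonzero on $H_*(D^L)$.
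\end{enumerate}

Suppose $m_0=1$. Then $\partial$ is injective on $hD^L$, so its rank is at least half the dimension of $ECC^L(Y,\mu)$. The complex is therefore acyclic, contradicting (i). Hence $m_0=0$, and Lemma \ref{lem:formulas} gives
$$\pi\partial=\partial_M\pi,\qquad\pi U_{b_i}=U_i\pi .$$
Applying $\pi$ to \eqref{eq:K}, we obtain
\begin{equation}
\label{eq:key}
\partial_M(\pi K)+(\pi K)\partial=\varphi\pi .
\end{equation}
Together with $\pi\partial=\partial_M\pi$, this says that $f$ is a chain map.

Suppose $m_1=0$. Then $\pi K$ vanishes on $hD^L$, so $\pi K=K_0\pi$ for an endomorphism $K_0$ of $D^L$. Since $\pi$ is a surjective chain map, \eqref{eq:key} becomes $\partial_MK_0+K_0\partial_M=\varphi$, contradicting (ii). Hence $m_1=1$, and
$$f(x)=(x,\pi Kx),\qquad f(hx)=(0,x)\qquad\text{for }x\in D^L.$$
So $f$ is bijective. The remaining claims follow from these formulas, because $h$ is null-homologous and $K$ preserves homology classes and decreases action.
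\end{proof}

\section{The direct limit}
\label{sec:limit}
In this section all groups and complexes are restricted to the class $\Gamma_1+\Gamma_2$. We first show that shrinking an already thin neck does not change filtered ECH.

\begin{lemma}
\label{lem:stable}
Let $L$ be regular. There are $\delta\in(0,\frac12)$ and $\eps_*>0$ with the following property. If $\mu$ is an $\eps$-form and $\mu'$ is an $\eps'$-form with $\eps'\le\eps\le\eps_*$, then $\mu>e^{-\delta}\mu'$, we have $ECC^{e^\delta L}(Y,\mu')=ECC^L(Y,\mu')$, and the map
$$ECH^L(Y,\mu)=E(\mu/L)\longrightarrow E(e^{-\delta}\mu'/L)=ECH^L(Y,\mu')$$
is an isomorphism.
\end{lemma}
\begin{proof}
Choose $\delta$ so that every number in $[e^{-2\delta}L,e^{2\delta}L]$ is regular. Applying Lemma \ref{lem:orbits} at both endpoints, choose $\eps_*<\delta/3$ so that, for any $\eps''$-form $\mu''$ with $\eps''\le\eps_*$, the complex $ECC^{L'}(Y,\mu'')$ is the same for all $L'$ in this interval. Call the forms $\nu=e^{-t}\mu''/L$ with $0\le t\le\delta$ \emph{stable}. For stable $\nu$, both maps $E(e^\delta\nu)\to E(\nu)\to E(e^{-\delta}\nu)$ are isomorphisms by Theorem \ref{thm:cob}.

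Suppose $\nu$ and $\nu'$ are stable and $\nu>\nu'>e^{-\delta}\nu$. In the sequence
$$E(e^\delta\nu')\longrightarrow E(\nu)\longrightarrow E(\nu')\longrightarrow E(e^{-\delta}\nu),$$
both compositions of two consecutive arrows are isomorphisms. Hence the middle arrow is an isomorphism.

It remains to join $\mu/L$ to $e^{-\delta}\mu'/L$ by finitely many such steps. Let $(t,\eps'')$ move linearly from $(\delta/3,\eps)$ to $(2\delta/3,\eps')$. By \eqref{eq:monotone}, the forms $e^{-t}\lambda_{\eps''}/L$ make up a strictly decreasing continuous path. Subdivide it finely, and at each division point replace $\lambda_{\eps''}$ by a sufficiently close $\eps''$-form. Put $\mu/L$ at the start of the resulting sequence and $e^{-\delta}\mu'/L$ at the end. Since $\eps_*<\delta/3$, all consecutive ratios lie strictly between $1$ and $e^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
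Choose regular numbers $L_k$, large enough for Proposition \ref{prop:chain}, with $L_{k+1}\ge2L_k$. Choose $\eps_1>\eps_2>\cdots$ such that $\eps_k$ is small enough for Lemma \ref{lem:orbits}, Proposition \ref{prop:chain} and Lemma \ref{lem:stable} at level $L_k$. Let $\delta_k$ be the constant in the last of these, and let $\mu_k$ be an $\eps_k$-form. For $j<k$ we have
$$\mu_j/L_j>e^{-\delta_j}\mu_k/L_j>\mu_k/L_k ,$$
and $\mu_k/L_k\to0$ uniformly by \eqref{eq:monotone}. Set
$$A_k=ECH^{L_k}(Y,\mu_k),\qquad A_k'=H_*(Cone^{L_k}).$$
Then $\varinjlim A_k\cong ECH(Y,\xi,\Gamma_1+\Gamma_2)$ by Corollary \ref{cor:limit}(a), while $\varinjlim A_k'=H_*(Cone(\varphi))$.

For $j<k$, the map $A_j\to A_k$ factors as
$$ECH^{L_j}(Y,\mu_j)\longrightarrow ECH^{L_j}(Y,\mu_k)\longrightarrow ECH^{L_k}(Y,\mu_k).$$
The first arrow is an isomorphism by Lemma \ref{lem:stable}. The second is induced by inclusion, and Proposition \ref{prop:chain}, applied to the single form $\mu_k$, identifies it with $A_j'\to A_k'$. So $A_j\to A_k$ and $A_j'\to A_k'$ have the same rank.

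For any direct sequence of finite-dimensional vector spaces,
$$\dim\varinjlim A_k=\sup_j\,\min_{k>j}\,\operatorname{rank}(A_j\to A_k),$$
because the minimum is the dimension of the image of $A_j$ in the limit. Our two limits thus have the same dimension, which is finite or countable, and so they are isomorphic.

Finally, the long exact sequence of the cone gives $H_*(Cone(\varphi))\cong\ker\varphi_*\oplus\operatorname{coker}\varphi_*$. By the K\"unneth theorem, $\varphi_*$ is the map $U\otimes id+id\otimes U$ on $ECH(Y_1,\xi_1,\Gamma_1)\otimes_\F ECH(Y_2,\xi_2,\Gamma_2)$. Its kernel and cokernel make up the derived tensor product.
\end{proof}

\begin{remark}
The isomorphism can also be chosen to respect relative gradings. By Lemma \ref{lem:index}, the map $f$ does so when the second summand of the cone is shifted up by one. The maps of Theorem \ref{thm:cob} preserve the absolute grading by homotopy classes of plane fields \cite{CG}, and the absolute grading of a generator lying outside the neck does not change as the neck shrinks. The rank comparison above therefore applies in each degree separately.
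\end{remark}

\end{document}
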